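\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\TA{{\bf TA}}
\def\TBo{{\bf TB1}}
\def\TBt{{\bf TB2}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}

\begin{document}

\title[The scale and minimizing sets]{The Scale and Minimizing Sets for Endomorphisms of Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scale of an endomorphism $\alpha$ of a totally disconnected, locally compact group is the least value of the ratio of Haar measures $m(\alpha(U)^{-1}U)/m(U)$ over compact, open subgroups $U$, and Willis proved that it is attained exactly at the tidy subgroups. Here the minimization is carried out over all sets of finite, positive measure, in an arbitrary locally compact group. The scale remains a lower bound, and the sets attaining it are shown to be exactly the rectangles over tidy subgroups. For automorphisms, every set that comes within a polynomially small margin of the bound is a large subset of such a rectangle.
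\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The scale and tidy subgroups were introduced by Willis for automorphisms of totally disconnected, locally compact groups \cite{W1,W2}, and were extended by him to endomorphisms in \cite{W3}. The main theorem of \cite{W3} says that a compact, open subgroup $U$ minimizes the index $[\alpha(U):\alpha(U)\cap U]$ if and only if it is tidy for $\alpha$. Bywaters and Tornier \cite{BT} gave a second proof, based on the graphs used by M\"oller \cite{Mo} for automorphisms, and the theory was developed further in \cite{BGT}. In these papers, and in the recent account \cite{W4}, the group is totally disconnected and the minimum is taken over subgroups.

The present paper removes both restrictions. If $m$ is a left Haar measure, the index above equals $m(\alpha(U)^{-1}U)/m(U)$, and this ratio makes sense for any set of finite, positive measure in any locally compact group. It is shown that no set does better than the scale, and all sets that do equally well are determined. They need not be cosets of subgroups, but each is obtained from a tidy subgroup by one explicit construction. The subgroup need not be open when $\alpha$ is not invertible, and so the equivalence between tidiness and minimality is extended to a wider class of compact subgroups. For automorphisms the classification is also stable: the only way to come very close to the scale is to delete a small part of a minimizing set.

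These results belong to the theory of product sets as well. When $\alpha$ is the identity map, they say that a set $A$ for which $A^{-1}A$ is hardly larger than $A$ fills most of a coset of a compact, open subgroup. That is classical, and sharper statements are known, see \cite{Fr,Ha,Ke}. For a linear map $T$ of $\mathbb{R}^n$ with eigenvalues $\lambda_i$, Krachun and Petrov \cite{KP} proved the sharp inequality $m(A+TA)\geq\prod(1+|\lambda_i|)\,m(A)$ for compact sets $A$. Theorem~A below gives the sharp inequality of this kind, with its cases of equality, for every endomorphism of every totally disconnected, locally compact group.

The main tool is Ruzsa's triangle inequality, in a form close to the versions of Tao \cite{Ta} for locally compact groups and of Murphy \cite{Mu} for group actions. The lower bound follows quickly from that inequality and M\"oller's limit formula for the scale. Most of the work lies in recovering a subgroup from the cases of equality and near equality. The only result taken from the theory of the scale is Theorem~\ref{thm:Willis}.

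Two matters are not settled. The best exponent in the stability theorem is not found, although it is shown that the margin must shrink at least at a polynomial rate. Also, when the scale is not attained, which can happen only if the identity component is not compact, the infimum of the ratio is not computed.

\section{The main theorems and the plan of their proofs}
\label{sec:outline}

From now on $G$ is a locally compact Hausdorff group with identity $e$, identity component $G_0$ and left Haar measure $m$. The modular function $\Delta$ is given by $m(Ex)=\Delta(x)m(E)$. Endomorphisms are continuous, automorphisms have continuous inverse, and $\alpha$ always denotes an endomorphism of $G$.

Let $\M$ be the family of Borel sets $A$ with $0<m(A)<\infty$. Each of them lies in a $\sigma$-compact open subgroup, so that Fubini's theorem for Radon measures applies wherever it is used below. The \emph{support} $\Sigma_A$ is the closed set of points all of whose neighbourhoods meet $A$ in positive measure. It contains almost all of $A$. An inclusion or equality of sets holds \emph{a.e.}\ if it holds up to a null set.

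\begin{definition}
\label{defn:displacement}
For $A\in\M$ and non-empty $S\subseteq G$ put
$$
|S:A|=\sup\left\{ m(F^{-1}A)/m(A) \mid F\subseteq S \text{ is finite}\right\}.
$$
The \emph{displacement} of $A$ is $d_\alpha(A)=|\alpha(\Sigma_A):A|$. The \emph{scale} of $\alpha$ is
$$
s(\alpha)=\lim_{n\to\infty} d_{\alpha^n}(C)^{1/n},
$$
where $C\in\M$ has compact support. The set $A$ is \emph{minimizing} if $d_\alpha(A)=s(\alpha)$.
\end{definition}

That the limit exists and does not depend on $C$ is shown in Proposition~\ref{prop:scale}. The displacement is defined in this way so that null sets do not affect it. Since translation is continuous on $L^1(G)$, the number $|S:A|$ is unchanged when $S$ is replaced by its closure. Hence
$$
d_\alpha(A)\,m(A)\leq m_*(\alpha(A)^{-1}A),
$$
where $m_*$ is inner measure, with equality when $A$ is open. The lower bound and the structural conclusions below therefore apply to ordinary product sets too. If $U$ is a compact, open subgroup, then $d_\alpha(U)=[\alpha(U):\alpha(U)\cap U]$. Thus $s(\alpha)$ is the usual scale when $G$ is totally disconnected, by the following result from \cite[Section~8]{W3}, which is due to M\"oller \cite{Mo} for automorphisms.

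\begin{theorem}[M\"oller, Willis]
\label{thm:Willis}
Let $G$ be totally disconnected and let $V$ be a compact, open subgroup. Then $[\alpha^n(V):\alpha^n(V)\cap V]^{1/n}$ converges to the minimum of $[\alpha(U):\alpha(U)\cap U]$ over all compact, open subgroups $U$ of $G$.
\end{theorem}

The tidiness criteria are those of \cite{W3}, applied to a larger class of subgroups.

\begin{definition}
\label{defn:tidy}
A compact subgroup $H$ of $G$ is \emph{$\alpha$-open} if $\alpha^{-1}(H)$ is open. For such a subgroup the index
$$
j(H)=[\alpha(H):\alpha(H)\cap H]=[H:H\cap\alpha^{-1}(H)]
$$
is finite. Let $H_+$ consist of the $x_0\in H$ for which there are $x_1,x_2,\ldots\in H$ with $\alpha(x_{n+1})=x_n$ for all $n\geq0$, and let $H_-=\bigcap_{n\geq0}\alpha^{-n}(H)$. A subgroup $H$ is \emph{tidy} for $\alpha$ if it is compact and $\alpha$-open and satisfies:
\begin{description}
\item[\TA] $H=H_+H_-$;
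\item[\TBo] the group $H_{++}=\bigcup_{n\geq0}\alpha^n(H_+)$ is closed; and
\item[\TBt] $[\alpha^{n+1}(H_+):\alpha^n(H_+)]$ is the same for all $n\geq0$.
\end{description}
\end{definition}

Every compact, open subgroup is $\alpha$-open, and there are no others when $\alpha$ is an automorphism.

\begin{definition}
\label{defn:rectangle}
Let $H$ be a compact, $\alpha$-open subgroup. A \emph{rectangle} over $H$ is a set
$$
R=X\cap\alpha^{-1}(Y),
$$
where $X\in\M$ satisfies $HX=X$, the set $Y$ is a finite, non-empty union of cosets $Hy$, and $\alpha(X)Y^{-1}\subseteq\alpha(H)H$.
\end{definition}

The last condition has a graphical meaning. Let $\Gamma_H$ be the directed graph whose vertices are the right cosets of $H$ and which has an edge $Hg\to H\alpha(g)$ for each $g\in G$. Thus $Hx\to Hy$ if and only if $\alpha(x)y^{-1}\in\alpha(H)H$. A rectangle consists of the elements $g$ whose edges lie in a given complete bipartite subgraph. A compact, open subgroup $U$ is a rectangle over itself, with $X=U$ and $Y=U\alpha(U)$.

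\begin{MainA}[The Structure of Minimizing Sets]
Let $\alpha$ be an endomorphism of the locally compact group $G$.
\begin{enumerate}
\item Every $A\in\M$ satisfies $d_\alpha(A)\geq s(\alpha)$. Equality holds if and only if $A$ is a.e.\ equal to a rectangle over a subgroup that is tidy for $\alpha$.
\item Every compact, $\alpha$-open subgroup $H$ satisfies $j(H)\geq s(\alpha)$. Equality holds if and only if $H$ is tidy for $\alpha$.
\item Minimizing sets exist if and only if $\alpha(G_0)$ has compact closure. In that case $s(\alpha)$ is the scale of the endomorphism induced on $G/G_0$.
\end{enumerate}
\end{MainA}

The main theorem of \cite{W3} is the case of (2) in which $G$ is totally disconnected and $H$ is open.

\begin{MainB}[The Structure of Nearly Minimizing Sets]
There is an absolute constant $\gamma$ with the following property. Let $\alpha$ be an automorphism of the locally compact group $G$, put $\kappa=s(\alpha)s(\alpha^{-1})$, and suppose that $A\in\M$ satisfies
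$$
d_\alpha(A)\leq\left(1+(2\kappa)^{-\gamma}\right)s(\alpha).
$$
Then $A$ is a.e.\ contained in a rectangle $R$ over a compact, open subgroup tidy for $\alpha$, with
$$
m(R)/m(A)=d_\alpha(A)/s(\alpha).
$$
\end{MainB}

The lower bound in Theorem~A is proved in Section~\ref{sec:bound}, and rectangles and tidy subgroups are treated in Section~\ref{sec:rectangles}. Section~\ref{sec:overlaps} contains two estimates for the loss in the triangle inequality and a construction of a compact subgroup from the overlaps of a set with its translates. These are applied with no loss in Section~\ref{sec:minimizing}, which completes the proof of Theorem~A, and with a small loss in Section~\ref{sec:nearly}, where Theorem~B is proved. The examples in Section~\ref{sec:examples} show that $\gamma$ cannot be less than $1$ and that Theorem~B fails for endomorphisms, however small the margin.

When $\alpha$ is understood, $s$ stands for $s(\alpha)$ and $d_n(A)$ for $d_{\alpha^n}(A)$.

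\section{The scale bounds the displacement of every set}
\label{sec:bound}

The first aim is to show that $d_n(A)$ is submultiplicative in $n$ and has a growth rate that does not depend on $A$, provided that $A$ has compact support.

If $|S:A|$ is finite, there is a countable $S_0\subseteq S$ with $m(S_0^{-1}A)=|S:A|\,m(A)$. The set $S_0^{-1}A$ then contains $x^{-1}A$ a.e.\ for each $x\in S$ and is unique up to a null set. It is called the \emph{essential union} of these translates and is denoted by $P(S,A)$.

\begin{lemma}
\label{lem:triangle}
Let $\phi$ be an endomorphism of $G$, let $A,C\in\M$ and let $S\subseteq G$ be non-empty. Then
$$
|\phi(S):C|\leq|S:A|\,|\phi(\Sigma_A):C|.
$$
More precisely, if the right side is finite, then the set
$$
\Omega=\left\{(u,w)\in G\times G\mid u\in P(S,A),\ \phi(u)^{-1}w\in P(\phi(\Sigma_A),C)\right\}
$$
has measure $|S:A|\,|\phi(\Sigma_A):C|\,m(A)m(C)$ and contains $x^{-1}A\times\phi(x)^{-1}C$ a.e.\ for each $x\in S$.
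\end{lemma}

\begin{proof}
The measure of $\Omega$ is found by integrating first over $w$. Let $x\in S$, $u=x^{-1}a$ and $w=\phi(x)^{-1}z$. For almost every $a\in A$ we have $u\in P(S,A)$ and $a\in\Sigma_A$. For such $a$, the element $\phi(u)^{-1}w=\phi(a)^{-1}z$ lies in $P(\phi(\Sigma_A),C)$ for almost every $z\in C$. This proves the inclusion.

If $F\subseteq S$ is finite, then the union of the sets $x^{-1}A\times\phi(x)^{-1}C$ over $x\in F$ has a section of measure at least $m(A)$ above each $w\in\phi(F)^{-1}C$. Hence the measure of $\Omega$ is at least $m(A)\,m(\phi(F)^{-1}C)$, and the inequality follows.
\end{proof}

\begin{proposition}
\label{prop:scale}
The limit defining $s(\alpha)$ exists and does not depend on $C$. For $A\in\M$ and $n,k\geq1$,
$$
d_{n+k}(A)\leq d_n(A)d_k(A)\quad\text{ and }\quad d_n(A)\geq s(\alpha)^n=s(\alpha^n).
$$
\end{proposition}

\begin{proof}
The first inequality is Lemma~\ref{lem:triangle} with $\phi=\alpha^n$, $S=\alpha^k(\Sigma_A)$ and $C=A$. If $C$ has compact support, then $|S:C|$ is finite for each compact $S$, and so $d_n(C)^{1/n}$ converges to its infimum. If $A$ also has compact support, then two applications of the lemma, with $\phi=\alpha^n$ and with $\phi$ the identity, give
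$$
d_n(C)\leq|\Sigma_C:A|\,|\alpha^n(\Sigma_A):C|\leq|\Sigma_C:A|\,d_n(A)\,|\Sigma_A:C|.
$$
By symmetry, the limit is the same for $A$ and $C$. It follows that $s(\alpha^n)=s^n$ and $d_n(C)\geq s^n$. For general $A$ and compact $C\subseteq A$ of positive measure,
$$
d_n(A)m(A)\geq d_n(C)m(C)\geq s^nm(C),
$$
and $m(C)$ may be taken arbitrarily close to $m(A)$.
\end{proof}

\section{Rectangles over tidy subgroups are minimizing}
\label{sec:rectangles}

In this section it is shown that a rectangle over $H$ has displacement at most $j(H)$, and that $j(H)$ equals the scale precisely when $H$ is tidy. The first statement rests on an averaging argument that will be needed again for the converse.

\begin{lemma}
\label{lem:count}
Let $H$ be compact and $\alpha$-open, and let $X\in\M$ satisfy $HX=X$. For $y\in G$ put $X_y=X\cap H\alpha^{-1}(Hy)=\{x\in X\mid\alpha(x)y^{-1}\in\alpha(H)H\}$. Then
$$
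m(X\cap\alpha^{-1}(Hy))=m(X_y)/j(H).
$$
If $R=X\cap\alpha^{-1}(Y)$ is a rectangle over $H$, then $R\in\M$ and
\begin{equation}
\label{eq:rectangle}
s\leq d_\alpha(R)\leq m(Y^{-1}X)/m(R)\leq j(H).
\end{equation}
Rectangles over $H$ exist, and so $j(H)\geq s$.
\end{lemma}

\begin{proof}
For $x\in X$, the set $\{h\in H\mid\alpha(hx)\in Hy\}$ is a right coset of $H\cap\alpha^{-1}(H)$ if $x\in X_y$ and is empty otherwise. For each $h\in H$, the set $\{x\in X\mid\alpha(hx)\in Hy\}$ has the same measure as $X\cap\alpha^{-1}(Hy)$. Integration over $H\times X$, with the Haar probability measure on $H$, gives the formula.

If $R$ is a rectangle and $Y$ consists of $k$ cosets, it follows that $m(R)=k\,m(X)/j(H)$. The set $Y^{-1}X$ is a union of $k$ left translates of $X$, and $\alpha(\Sigma_R)\subseteq Y$ because $Y$ is closed. With Proposition~\ref{prop:scale} this gives (\ref{eq:rectangle}). A rectangle is obtained by taking $Y=H$ and $X=HC$, where $C\subseteq\alpha^{-1}(H)$ is a compact neighbourhood of $e$.
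\end{proof}

For compact, open subgroups of totally disconnected groups the next result is contained in \cite{W3}, and criterion (2) goes back to \cite{Mo}, see also \cite{BT}. The treatment of \TA\ in the proof follows \cite[Section~3]{W3}.

\begin{proposition}
\label{prop:tidy}
Let $H$ be compact and $\alpha$-open, and put $j=j(H)$ and $j_n=[H:H\cap\alpha^{-n}(H)]$. Then $j_n\leq j^n$, and the following are equivalent:
\begin{enumerate}
\item $j=s$;
\item $j_n=j^n$ for every $n\geq1$;
\item $H$ is tidy for $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $O=\alpha^{-1}(H)$, $H_{-n}=\bigcap_{i=0}^n\alpha^{-i}(H)$ and $H_n=\alpha^n(H_{-n})$. The compact groups $H_n$ decrease, and their intersection is $H_+$ by compactness. It is immediate from the definition that $H\cap\alpha(H_+)=H_+$ and that $H_+=\alpha^n(H_+\cap H_{-n})$. Since $H_{-i-1}$ is the inverse image of $H_{-1}$ under $\alpha^i:H_{-i}\to H_i$,
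\begin{equation}
\label{eq:indices}
j_n\leq[H:H_{-n}]=\prod_{i=0}^{n-1}[H_i:H_i\cap H_{-1}]\leq j^n.
\end{equation}

The subgroup $H$ is $\alpha^n$-open, so $j_n\geq s^n$ by Lemma~\ref{lem:count}. Hence (1) implies (2). For the converse, let $C\subseteq O$ be a compact neighbourhood of $e$. The group $\alpha^n(H)$ meets $j_{n+1}$ right cosets of $O$, and elements $x$ of different cosets give disjoint sets $x^{-1}C$. Therefore $j_{n+1}\leq|\alpha^n(H):C|\leq|H:C|\,d_n(C)$, and (2) implies that $j\leq s$.

By (\ref{eq:indices}), statement (2) holds if and only if
\begin{itemize}
\item[(a)] $H=H_nH_{-1}$ for every $n$, and
\item[(b)] $H\cap\alpha^{-n}(H)=H_{-n}$ for every $n$.
\end{itemize}
Clearly \TA\ implies (a). Conversely, (a) gives $H=H_+H_{-1}$ by compactness. If $x\in H_{-n}$, we may then write $\alpha^n(x)=\alpha^n(u)v$ with $u\in H_+\cap H_{-n}$ and $v\in H_{-1}$, so that $u^{-1}x\in H_{-n-1}$. Hence $H=H_+H_{-n}$ for all $n$, and \TA\ follows by compactness.

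It remains to show that, given \TA, (b) is equivalent to \TBo\ and \TBt\ together. The map $\alpha^n$ induces a surjection from the finite set $\alpha(H_+)/H_+$ onto $\alpha^{n+1}(H_+)/\alpha^n(H_+)$. Thus \TBt\ says that
\begin{equation}
\label{eq:TB2}
u\in H_+\text{ and }\alpha^{n+1}(u)\in\alpha^n(H_+)\quad\text{ imply }\quad\alpha(u)\in H_+.
\end{equation}

Assume (b). If $u\in H_+$ and $\alpha^n(u)\in O$, then $u\in H_{-n-1}$ and so $\alpha^n(u)\in H_+$. Hence $H_{++}$ meets the open subgroup $O$ in the closed set $H_+\cap O$, which gives \TBo. If $u$ is as in (\ref{eq:TB2}), then $\alpha^{n+1}(u)=\alpha^{n+1}(v)$ for some $v\in H_+\cap H_{-1}$. By (b), $v^{-1}u\in H_{-1}$, and so $\alpha(u)\in H\cap\alpha(H_+)=H_+$. This gives \TBt.

Now assume that $H$ is tidy. By induction, (b) follows once it is shown that $\alpha(x)\in H$ whenever $x\in H$ and $\alpha^n(x)\in H$ for some $n\geq1$. By \TA\ it may be supposed that $x\in H_+$. By \TA\ again there is $u\in H_+\cap H_{-n}$ such that $z=u^{-1}x$ satisfies $\alpha^n(z)\in H_-$. The group $J=H\cap H_{++}$ is compact, by \TBo, and is the increasing union of the closed subgroups $J\cap\alpha^k(H_+)$. One of these is open in $J$ by Baire's theorem, and hence $J\leq\alpha^k(H_+)$ for all large $k$. For large $k$ we also have $\alpha^{k+1}(z)\in J$. Then (\ref{eq:TB2}) gives $\alpha(z)\in H_+$, and $\alpha(x)=\alpha(u)\alpha(z)$ lies in $H$.
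\end{proof}

\begin{proposition}
\label{prop:exist}
There is a subgroup tidy for $\alpha$ if and only if $\alpha(G_0)$ has compact closure. In that case $s(\alpha)=s(\beta)$, where $\beta$ is the endomorphism induced on $G/G_0$. In particular, $s(\alpha)$ is then an integer.
\end{proposition}

\begin{proof}
If $H$ is tidy, the open subgroup $\alpha^{-1}(H)$ contains $G_0$, and so $\alpha(G_0)\leq H$.

Suppose that $\alpha(G_0)$ has compact closure. By Theorem~\ref{thm:Willis} there is a compact, open $V\leq G/G_0$ with $d_\beta(V)=s(\beta)$. Let $U$ be its inverse image in $G$ and choose a relatively compact, open set $C$ with $U=CG_0$. Then $\alpha(U)$ has compact closure. The closure $H$ of $\alpha(U\cap\alpha^{-1}(U))$ is therefore a compact subgroup of $U$, and $\alpha^{-1}(H)$ contains the open subgroup $U\cap\alpha^{-1}(U)$. Hence
$$
s(\alpha)\leq j(H)\leq[U:U\cap\alpha^{-1}(U)]=s(\beta).
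$$
On the other hand, each set $\alpha^n(x)^{-1}C$ with $x\in C$ lies in a left coset of $U$, and $d_{\beta^n}(V)$ different cosets occur. Thus $d_n(C)\geq s(\beta)^n$ and $s(\alpha)\geq s(\beta)$. It follows that $j(H)=s(\alpha)=s(\beta)$, and $H$ is tidy by Proposition~\ref{prop:tidy}.
\end{proof}

\section{A compact subgroup built from the overlaps of a set}
\label{sec:overlaps}

The passage from a set to a subgroup is prepared in this section. Fix $A\in\M$ with finite displacement, and write $\Sigma=\Sigma_A$, $d_n=d_n(A)$ and $B_n=P(\alpha^n(\Sigma),A)$. Put
$$
c(g)=m(gA\cap A),\qquad\partial(g)=m(gA\setminus A),\qquad W=\{g\in G\mid\partial(g)=0\}.
$$
The function $c=m(A)-\partial$ is continuous, vanishes at infinity and satisfies $c(g^{-1})=c(g)$, while $\partial(gh)\leq\partial(g)+\partial(h)$. Hence $W$ is a compact subgroup and $c$ is constant on double cosets of $W$. Note also that $W\Sigma=\Sigma$, and that $g\in\Sigma\Sigma^{-1}$ whenever $c(g)>0$.

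The first estimate takes the place of tidiness below. When $d_2=d_1^2$, it says that if $gA$ and $\alpha^2(g)A$ both overlap $A$, then $\alpha(g)$ stabilizes $A$.

\begin{lemma}
\label{lem:below}
For every $g\in\Sigma\Sigma^{-1}$,
$$
c(\alpha^2(g))\,\partial(\alpha(g))\leq(d_1^2-d_2)\,m(A)^2.
$$
\end{lemma}

\begin{proof}
Write $g=a_2a_1^{-1}$ with $a_1,a_2\in\Sigma$, and choose a countable $\Sigma_0\subseteq\Sigma$ that contains $a_1$ and $a_2$ and has $\alpha^2(\Sigma_0)^{-1}A=B_2$ a.e. By Lemma~\ref{lem:triangle} with $\phi=\alpha$, $S=\alpha(\Sigma)$ and $C=A$, the set
$$
\bigcup_{a\in\Sigma_0}\alpha(a)^{-1}A\times\alpha^2(a)^{-1}A
$$
has measure at most $d_1^2m(A)^2$. Its section above almost every $w\in B_2$ has measure at least $m(A)$. Above each point of $\alpha^2(a_1)^{-1}A\cap\alpha^2(a_2)^{-1}A$, a set of measure $c(\alpha^2(g))$, the section contains $\alpha(a_1)^{-1}A\cup\alpha(a_2)^{-1}A$, which has measure $m(A)+\partial(\alpha(g))$. Integration over $w$ gives the result.
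\end{proof}

The second estimate takes the place of tidiness above. It will be used to choose a good factorization of the form $g=v_a^{-1}\alpha(h_a)$.

\begin{lemma}
\label{lem:above}
Let $g\in G$ and $a_0\in\Sigma$, and let $\Sigma_0\subseteq\Sigma$ be countable with $\alpha^3(\Sigma_0)^{-1}A=B_3$ a.e. For $a\in\Sigma_0$ put $h_a=aa_0^{-1}$ and $v_a=\alpha(h_a)g^{-1}$. Then
$$
c(g)\,m(A)\leq(d_1d_2-d_3)\,m(A)^2+\sum_{a\in\Sigma_0}c(v_a)\,c(\alpha^2(v_a)).
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:triangle} with $\phi=\alpha^2$, $S=\alpha(\Sigma)$ and $C=A$. The set
$$
\Omega=\{(u,w)\mid u\in B_1,\ \alpha^2(u)^{-1}w\in B_2\}
$$
has measure $d_1d_2m(A)^2$ and contains $\Pi_a=\alpha(a)^{-1}A\times\alpha^3(a)^{-1}A$ a.e.\ for each $a\in\Sigma_0$. The union of the $\Pi_a$ has measure at least $m(A)m(B_3)$, so the part of $\Omega$ that it misses has measure at most $(d_1d_2-d_3)m(A)^2$.

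Put $b=g\alpha(a_0)$ and consider
$$
\Pi=\left(\alpha(a_0)^{-1}A\cap b^{-1}A\right)\times\alpha^2(b)^{-1}A,
$$
which has measure $c(g)m(A)$. The first factor lies in $B_1$ a.e. If $u=b^{-1}x$ with $x\in\Sigma$ and $w=\alpha^2(b)^{-1}z$, then $\alpha^2(u)^{-1}w=\alpha^2(x)^{-1}z$ lies in $B_2$ for almost every $z\in A$. Hence $\Pi\subseteq\Omega$ a.e. Finally $\alpha(a)b^{-1}=v_a$, and so $\Pi\cap\Pi_a$ has measure at most $c(v_a)c(\alpha^2(v_a))$.
\end{proof}

The two estimates will be used to verify hypothesis (\ref{eq:factor}) of the next lemma.

\begin{lemma}
\label{lem:construct}
Let $0\leq\theta<m(A)$, put
$$
Q=\{g\in G\mid c(g)>\theta\text{ and }c(\alpha(g))>\theta\},
$$
and suppose that
\begin{equation}
\label{eq:factor}
Q\subseteq\alpha^{-1}(W)\,W.
\end{equation}
Let $K$ be the open subgroup generated by $Q$, and let $H$ be the closure of $\alpha(K)$. Choose representatives $a_i\in\Sigma$, $i\in I$, of the right cosets of $K$ that meet $\Sigma$, and put $y_i=\alpha(a_i)$. Then $H$ is compact and $\alpha$-open, and there is $X\in\M$ with $HX=X$ such that:
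\begin{enumerate}
\item $X$ is the essential union of the sets $hA$ with $h\in H$, and each of these is a.e.\ equal to $\alpha(w)A$ for some $w\in K\cap W$;
\item $B_1$ is the essential union of the sets $y_i^{-1}X$, and $A\subseteq\bigcup_i X\cap\alpha^{-1}(Hy_i)$ a.e.;
\item if $i\neq i'$ and $h,h'\in H$, then $m(y_i^{-1}hA\cap y_{i'}^{-1}h'A)=c(\alpha(g))$ for some $g\in\Sigma\Sigma^{-1}\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $D=\{g\mid c(g)>\theta\}$ is open and symmetric, contains $W$ and satisfies $WDW=D$. We have $Q=D\cap\alpha^{-1}(D)$. Put
$$
Q_1=W\cap\alpha^{-1}(D)\quad\text{ and }\quad Q_2=D\cap\alpha^{-1}(W).
$$
These are symmetric subsets of $Q$, and $Q_1Q_2\subseteq Q$ because $WDW=D$. Conversely, by (\ref{eq:factor}) and symmetry, each $g\in Q$ equals $wv$ with $w\in W$ and $\alpha(v)\in W$. Then $v=w^{-1}g$ and $\alpha(w)=\alpha(g)\alpha(v)^{-1}$ lie in $D$, so $w\in Q_1$ and $v\in Q_2$. Hence $Q=Q_1Q_2$ and, on taking inverses, $Q=Q_2Q_1$. It follows that $Q^n=Q_1^nQ_2^n$ for all $n$, whence
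$$
H\subseteq\alpha(K\cap W)\,W,
$$
the right side being compact. Thus $H$ is compact, and it is $\alpha$-open because $K\leq\alpha^{-1}(H)$. The inclusion also shows that each $hA$ is a.e.\ equal to some $\alpha(w)A$ with $w\in K\cap W$.

For $a\in\Sigma$ and $w\in K\cap W$ we have $w^{-1}a\in\Sigma$ and
\begin{equation}
\label{eq:translate}
\alpha(a)^{-1}\alpha(w)A=\alpha(w^{-1}a)^{-1}A\subseteq B_1\quad\text{a.e.}
\end{equation}
Hence $|H:A|$ is finite, and $X=P(H,A)$ satisfies $\alpha(a)^{-1}A\subseteq\alpha(a)^{-1}X\subseteq B_1$ a.e. Since $hX=X$ a.e.\ for each $h\in H$, Fubini's theorem allows $X$ to be replaced by the $H$-invariant set $\{x\mid hx\in X\text{ for almost all }h\in H\}$. Then $\alpha(a)^{-1}X$ depends only on $Ka$, and $\alpha(Ka_i)\subseteq Hy_i$. This proves (1) and (2). By (\ref{eq:translate}), statement (3) holds with $g=(w'^{-1}a_{i'})(w^{-1}a_i)^{-1}$ for suitable $w,w'\in K\cap W$.
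\end{proof}

\section{Minimizing sets are rectangles}
\label{sec:minimizing}

For a minimizing set the error terms in the previous section vanish, and the translates $y_i^{-1}X$ turn out to be disjoint. A comparison of measures then identifies the set.

\begin{proposition}
\label{prop:minimizing}
Every minimizing set is a.e.\ equal to a rectangle over a subgroup tidy for $\alpha$.
\end{proposition}

\begin{proof}
Let $A$ be minimizing and use the notation of Section~\ref{sec:overlaps} with $\theta=0$. By Proposition~\ref{prop:scale}, $d_n=s^n$ for all $n$.

Let $g\in Q$. By Lemma~\ref{lem:above} there is $h\in\Sigma\Sigma^{-1}$ such that $v=\alpha(h)g^{-1}$ satisfies $c(v)>0$ and $c(\alpha^2(v))>0$. Lemma~\ref{lem:below}, applied to $v$, gives $\alpha(v)\in W$. Since $\alpha^2(h)=\alpha(v)\alpha(g)$, it follows that $c(\alpha^2(h))=c(\alpha(g))>0$. Lemma~\ref{lem:below}, applied to $h$, now gives $\alpha(h)\in W$. Thus $g=v^{-1}\alpha(h)$ lies in $\alpha^{-1}(W)W$. This verifies (\ref{eq:factor}), and we take $K$, $H$, $X$ and $y_i$ from Lemma~\ref{lem:construct}.

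Next, $\Sigma\Sigma^{-1}$ lies in the closure of $\{g\mid c(g)>0\}$. Indeed, if $N$ and $N'$ are open sets meeting $\Sigma$, then the function $g\mapsto m(g(A\cap N)\cap A\cap N')$ has positive integral and vanishes off $N'N^{-1}$. Consequently each $g\in\Sigma\Sigma^{-1}$ with $c(\alpha(g))>0$ lies in the closure of $Q$, and hence in $K$. By Lemma~\ref{lem:construct}(3), the sets $y_i^{-1}X$ are disjoint a.e. Their number $k$ is therefore finite, and $k\,m(X)=m(B_1)=s\,m(A)$. Lemmas~\ref{lem:construct}(2) and~\ref{lem:count} give
$$
m(A)\leq\sum_i\frac{m(X_{y_i})}{j(H)}\leq\frac{k\,m(X)}{j(H)}=\frac{s}{j(H)}\,m(A)\leq m(A).
$$
Equality holds throughout. Hence $j(H)=s$, so that $H$ is tidy, and each $X_{y_i}$ is a.e.\ equal to $X$. Replace $X$ by the $H$-invariant set $\bigcap_iX_{y_i}$ and put $Y=\bigcup_iHy_i$. Then $X\cap\alpha^{-1}(Y)$ is a rectangle over $H$ that contains $A$ a.e.\ and has measure at most $m(A)$.
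\end{proof}

\begin{proof}[Proof of Theorem A]
Part (2) is contained in Lemma~\ref{lem:count} and Proposition~\ref{prop:tidy}. The inequality in (1) is in Proposition~\ref{prop:scale}. Rectangles over tidy subgroups are minimizing by (2) and (\ref{eq:rectangle}), and the converse is Proposition~\ref{prop:minimizing}. Since every tidy subgroup has a rectangle over it, (3) follows from Proposition~\ref{prop:exist}.
\end{proof}

\section{Sets that are nearly minimizing}
\label{sec:nearly}

Theorem~B is proved by approximating $A$ by a union of a controlled number of cosets of a compact, open subgroup. For that union the argument of Section~\ref{sec:minimizing} can be repeated with small errors, and the final error is an integer and so vanishes. It then has to be shown that the resulting rectangle contains all of $A$, and the first lemma serves that purpose. Its proof uses the uniqueness of directed paths, as in the graphical description of tidiness in \cite{Mo}.

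\begin{lemma}
\label{lem:outlier}
Let $\alpha$ be an automorphism and let $R=X\cap\alpha^{-1}(Y)$ be a rectangle over a tidy subgroup $H$. If $a\in G$ is such that $\alpha(a)^{-1}R$ and $\alpha(R)^{-1}a$ both meet $Y^{-1}X$, then $a\in R$.
\end{lemma}

\begin{proof}
Each vertex of $\Gamma_H$ has $j=j(H)$ outgoing edges, and so $j^3$ directed paths of length~$3$ start at $Hg$. Their endpoints include the cosets $H\alpha^3(hg)$ with $h\in H$, of which there are $j_3=j^3$ by Proposition~\ref{prop:tidy}. Hence a directed path of length~$3$ is determined by its first and last vertices.

If $Hx\to Hy$, then $Hxt\to Hy\alpha(t)$ for every $t\in G$. Since $R$ is a rectangle and $\alpha$ is onto, it follows that the cosets in any one set $Xt$ have a common successor and that those in any one set $Yt$ have a common predecessor.

By hypothesis there are $x,x_1,x_2\in X$ and $y,y_1,y_2\in Y$ with
$$
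\alpha(a)^{-1}x_1=y^{-1}x_2\quad\text{ and }\quad y_1^{-1}a=y_2^{-1}x.
$$
Then $\alpha(a)$ and $y$ both lie in $Xx_2^{-1}y$, so their cosets have a common successor $q$. Similarly $a$ and $x$ both lie in $Yy_2^{-1}x$, so their cosets have a common predecessor $p$. The paths
$$
p\to Ha\to H\alpha(a)\to q\quad\text{ and }\quad p\to Hx\to Hy\to q
$$
must coincide. Hence $a\in X$ and $\alpha(a)\in Y$.
\end{proof}

The next lemma combines standard packing and averaging arguments for approximate stabilizers.

\begin{lemma}
\label{lem:round}
Let $A\in\M$ and define $\partial$ as in Section~\ref{sec:overlaps}.
\begin{enumerate}
\item Let $S=\{g\mid\partial(g)<\tau\}$ and $T=\{g\mid\partial(g)\leq\rho\}$, where $\tau>0$. Suppose that $m(T)$ is finite and at most $Nm(S)$, where $N$ is a positive integer with $(3N+1)\tau\leq\rho$. Then $S$ generates a compact, open subgroup on which $\partial\leq3N\tau$.
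\item Let $L$ be a compact, open subgroup on which $\partial\leq\eta$, and let $A_L$ be the union of the cosets $Lx$ with $m(A\cap Lx)>m(Lx)/2$. Then $m(A\bigtriangleup A_L)\leq2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $S$ is a symmetric, open neighbourhood of $e$. Suppose that $S^{3N}\neq S^{3N-1}$. Then there are $g_i\in S^{3i}\setminus S^{3i-1}$ for $1\leq i\leq N$, and $S,g_1S,\dots,g_NS$ are disjoint subsets of $S^{3N+1}\subseteq T$, which is impossible. Hence $S^{3N}$ is a subgroup. It is open and has finite measure, and so is compact.

(2) If $A$ has density $r_x$ in $Lx$, then the average of $\partial$ over $L$ is $\sum m(Lx)r_x(1-r_x)$, summed over the cosets. This is at least $\frac12\sum m(Lx)\min\{r_x,1-r_x\}=\frac12m(A\bigtriangleup A_L)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\eps=(2\kappa)^{-\gamma}$. Write $u\lesssim v$, or $v\gtrsim u$, if $u\leq(2\kappa)^Nv$ for an absolute constant $N$ that does not depend on $\gamma$. Only finitely many such estimates are made. Hence $\gamma$ may be chosen so large that, each time it is needed, a quantity that is $\lesssim\eps^b$ with $b>0$ is less than a given lower power of $\eps$, or less than a given quantity that is $\gtrsim1$.

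Let $\lambda$ be the module of $\alpha$, so that $m(\alpha(E))=\lambda m(E)$. If $C$ is a symmetric, relatively compact, open neighbourhood of $e$, then $d_n(C)\geq m(\alpha^n(C))/m(C)=\lambda^n$. Thus $\lambda\leq s$, and likewise $\lambda^{-1}\leq s(\alpha^{-1})$. Hence $s$, $\lambda$ and $\lambda^{-1}$ are at most $\kappa$. Note too that $\Delta\circ\alpha=\Delta$.

Normalize $m$ so that $m(A)=1$, use the notation of Section~\ref{sec:overlaps}, and write $B=B_1$. By Proposition~\ref{prop:scale}, $s^n\leq d_n\leq(1+\eps)^ns^n$.

\medskip\noindent{\bf Step 1: a compact, open subgroup nearly stabilizes $A$.}
Put $\sigma=1/(4d_2)$, so that $\sigma\gtrsim1$ and $\sigma\leq1/4$. The function $f(w)=m(\{a\in A\mid\alpha^2(a)w\in A\})$ has integral $1$ and vanishes a.e.\ off $B_2$. By the Cauchy--Schwarz inequality,
$$
\int_A\int_Ac(\alpha^2(a'a^{-1}))\,da'\,da=\int_Gf^2\,dm\geq4\sigma.
$$
Let $E_a=\{a'\in A\cap\Sigma\mid c(\alpha^2(a'a^{-1}))\geq\sigma\}$. Since $c\leq1$, we have $\int_Am(E_a)\,da\geq3\sigma$, and so $m(E_a)\geq\sigma$ for all $a$ in a subset of $A$ of measure at least $2\sigma$.

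Choose $t>0$ such that $A^*=\{x\in A\mid\Delta(x)\geq t\}$ has measure at least $\sigma$ and $\{x\in A\mid\Delta(x)>t\}$ has measure at most $\sigma$. There is then $a\in A\cap\Sigma$ with $\Delta(a)\leq t$ and $m(E_a)\geq\sigma$. By Lemma~\ref{lem:below}, $\partial\lesssim\eps$ on $\alpha(E_aa^{-1})$. Hence $S=\{g\mid\partial(g)<\eps^{1/2}\}$ has measure at least $\lambda\sigma/t$. On the other hand, each $g$ in $T=\{g\mid\partial(g)\leq\sigma/2\}$ satisfies $m(gA^*\cap A)\geq\sigma/2$, while
$$
\int_Gm(gA^*\cap A)\,dg=\int_{A^*}m(Ax^{-1})\,dx\leq1/t.
$$
Thus $m(T)\leq2/(\sigma t)\lesssim m(S)$. By Lemma~\ref{lem:round}(1), $S$ generates a compact, open subgroup $L$ on which $\partial\lesssim\eps^{1/2}$, and $m(L)\gtrsim1/t$. In particular $G_0$ is compact, so that $s$ is an integer by Proposition~\ref{prop:exist}.

\medskip\noindent{\bf Step 2: the modular function is constant on most of $A$.}
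The subgroup $G^1=\ker\Delta$ contains $L$ and so is open. Hence $\Delta$ takes countably many values on $A$. For $u>0$ put $A(u)=A\cap\Delta^{-1}(u)$, $p(u)=m(A(u))$ and $b(u)=m(B\cap\Delta^{-1}(u))$. If $p(u)$ and $p(v)$ are positive, then Proposition~\ref{prop:scale} and Lemma~\ref{lem:triangle} give
$$
s^2\leq d_2(A(u))\leq|\alpha(\Sigma_{A(u)}):A(v)|\,|\alpha(\Sigma_{A(v)}):A(u)|\leq\frac{b(v/u)\,b(u/v)}{p(v)\,p(u)}.
$$
We now argue with level sets, as in the usual proof of the Pr\'ekopa--Leindler inequality. Let $p^*$ be the largest value of $p$, and for $0<\tau<p^*$ let $I_\tau=\{u\mid p(u)>\tau\}$. The set $I_\tau I_\tau^{-1}$ has at least $2|I_\tau|-1$ elements, and each such element $r$ satisfies $\frac12(b(r)+b(1/r))>s\tau$. Therefore
$$
(1+\eps)s\geq m(B)\geq\sum_r\tfrac12(b(r)+b(1/r))\geq s\int_0^{p^*}(2|I_\tau|-1)\,d\tau=s(2-p^*).
$$
Thus $p^*\geq1-\eps$. As $\eps<\sigma\leq1/4$, the choice of $t$ forces $p^*=p(t)$.

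The hypothesis and conclusion of the theorem are unchanged by right translation of $A$. We translate $A$ so that $t=1$, and normalize $m$ again so that $m(A)=1$. This does not alter $\partial$, and now $m(L)\gtrsim1$ and $m(A\setminus G^1)\leq\eps$.

\medskip\noindent{\bf Step 3: passage to a union of cosets.}
Put $A'=A_L\cap G^1$. By Lemma~\ref{lem:round}(2), $m(A\bigtriangleup A')\lesssim\eps^{1/2}$. The set $A'$ is a union of $\lesssim1$ right cosets of $L$, each of measure $m(L)$. Put $B'=\alpha(A')^{-1}A'$. We claim that $j(L)\lesssim1$ and that $B'\subseteq B$ a.e.

For $E\in\M$ let $r_E(w)=m(\{a\in E\mid\alpha(a)w\in E\})$. This function has integral $m(E)^2$, and $r_A$ vanishes a.e.\ off $B$. If $Lx$ and $Lx'$ lie in $A'$, then $\{a\in Lx\mid\alpha(a)w\in Lx'\}$ is empty or is a right coset of $L\cap\alpha^{-1}(L)$, of measure $m(L)/j(L)$. Taking $E=A\cap Lx$ gives
$$
m(L)^2/4\leq\int_Br_E\,dm\leq m(B)\,m(L)/j(L),
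$$
whence $j(L)\lesssim1$. For $w\in B'$ we have $\Delta(w)=1$ and $r_{A'}(w)\geq m(L)/j(L)\gtrsim1$, so that
$$
r_A(w)\geq r_{A'}(w)-(1+\lambda^{-1})\,m(A'\setminus A)>0.
$$
This proves the claim. It follows that $d_1(A')-s\lesssim\eps^{1/2}$. By Proposition~\ref{prop:scale}, the error terms in Lemmas~\ref{lem:below} and~\ref{lem:above} for the set $A'$ are then $\lesssim\eps^{1/2}$.

In Steps 4 and 5 the symbols $c$, $\partial$ and $W$ refer to $A'$. The support of $A'$ is $A'$ itself, and $L\leq W$. Since $m(W)\leq m(A')\leq2$, we have $j(W)\leq[W:L]\,j(L)\lesssim1$.

\medskip\noindent{\bf Step 4: if $\partial(g)<\eps^{1/8}$, then $g\in W$.}
The set of such $g$ contains $L$. Since $A'\subseteq G^1$, the integral of $c$ is $m(A')^2$, and so $\{g\mid\partial(g)\leq1/4\}$ has measure $\lesssim1$. By Lemma~\ref{lem:round}, these elements $g$ generate a compact, open subgroup $L'\geq L$, and $A'$ differs from the $L'$-invariant set $A'_{L'}$ by a set of measure $\lesssim\eps^{1/8}$. Both sets are unions of cosets of $L$ in $G^1$, each of which has measure $\gtrsim1$. Hence the two sets are equal and $L'\leq W$.

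\medskip\noindent{\bf Step 5: the set $A'$ lies in a rectangle over a tidy subgroup.}
Define $Q$ as in Lemma~\ref{lem:construct}, for the set $A'$ and $\theta=\eps^{1/4}$, and let $g\in Q$. In Lemma~\ref{lem:above}, take $\Sigma_0$ to be a set of representatives of the right cosets of $L\cap\alpha^{-3}(L)$ in $A'$. That subgroup has index at most $j(L)^3$ in $L$, and so $|\Sigma_0|\lesssim1$. Hence there is $h\in A'A'^{-1}$ such that $v=\alpha(h)g^{-1}$ satisfies $c(v)>0$ and $c(\alpha^2(v))\gtrsim\theta$. Lemma~\ref{lem:below} gives $\partial(\alpha(v))\lesssim\eps^{1/4}$, and so $\alpha(v)\in W$ by Step~4. Then $c(\alpha^2(h))=c(\alpha(g))>\theta$, and $\alpha(h)\in W$ for the same reason. Thus (\ref{eq:factor}) holds.

Take $K$, $H$, $X$ and $y_1,\dots,y_k$ from Lemma~\ref{lem:construct}. Since $K\geq L\cap\alpha^{-1}(L)$, we have $k\lesssim1$, and $H$ is open with $m(H)\gtrsim1$. We may take $X=HA'$. This set lies in $G^1$, and by Lemma~\ref{lem:construct}(1) it is a union of at most $j(W)\lesssim1$ translates $hA'$.

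We claim that $c(\alpha(g))\lesssim\theta$ for every $g\in A'A'^{-1}\setminus K$. As $g\notin Q$, it may be supposed that $c(g)\leq\theta$. For $z\in G$ put $\nu(z)=m(W\cap zWz^{-1})$. The set $zA'\cap A'$ is a union of $\lesssim1$ sets $zWx\cap Wx'$, each of which is empty or has measure $\nu(z)$. Hence $c(\alpha(g))\lesssim\nu(\alpha(g))$ and, because $gA'$ meets $A'$, $\nu(g)\leq c(g)$. The index of $W\cap\alpha^{-1}(W)$ in $\alpha^{-1}(W)$ is $j(W)/\lambda$, and so
$$
\nu(\alpha(g))=\lambda\,m\left(\alpha^{-1}(W)\cap g\alpha^{-1}(W)g^{-1}\right)\leq\lambda\,(j(W)/\lambda)^2\,\nu(g)\lesssim\theta.
$$
This proves the claim. By Lemma~\ref{lem:construct}(3), any two of the sets $y_i^{-1}X$ meet in measure $\lesssim\theta$. Their union is $B'$, since compact, open sets that are equal a.e.\ are equal. Therefore
\begin{equation}
\label{eq:nearly}
k\,m(X)-s\,m(A')=\left(k\,m(X)-m(B')\right)+\left(d_1(A')-s\right)m(A')\lesssim\theta.
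\end{equation}

Let $j=j(H)$, let $\ell$ be the number of cosets of $H$ in $X$, and let $\ell_i\leq\ell$ be the number in $X_{y_i}$. By Lemmas~\ref{lem:construct}(2) and~\ref{lem:count},
$$
m(A')\leq\frac{m(H)}{j}\sum_{i=1}^k\ell_i\leq\frac{k\,m(X)}{j}.
$$
In particular $j\lesssim1$. Substituting the first inequality in (\ref{eq:nearly}) and multiplying by $j/m(H)$ gives
$$
jk\ell-s\sum_{i=1}^k\ell_i\lesssim\theta.
$$
The left side is an integer, and is non-negative because $j\geq s$. It is therefore zero, which means that $j=s$ and that $X_{y_i}=X$ for every $i$. Thus $H$ is tidy and, with $Y=\bigcup_iHy_i$, the compact set $R=X\cap\alpha^{-1}(Y)$ is a rectangle over $H$ that contains $A'$. Moreover $Y^{-1}X=B'$, and $m(B')=s\,m(R)$ by (\ref{eq:rectangle}).

\medskip\noindent{\bf Step 6: the rectangle contains $A$.}
Since $B'\subseteq B$ a.e.,
$$
m(B\setminus B')\leq(1+\eps)s-s\,m(A')\lesssim\eps^{1/2}.
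$$
Put $E=A\cap A'$, a subset of $R\cap G^1$ of measure at least $1/2$. The element $\alpha(a)^{-1}a'$ lies in $B$ for almost all $(a,a')\in A\times A$. Hence, for almost every $a\in A$, both $\alpha(a)^{-1}E$ and $\alpha(E)^{-1}a$ lie in $B$ a.e. The first of these sets has measure at least $1/2$ and so meets $B'$, which implies that $\Delta(a)=1$. The second then has measure at least $\lambda/2$, and so it meets $B'$ too. By Lemma~\ref{lem:outlier}, $a\in R$.

Thus $A\subseteq R$ a.e. It follows that $B\subseteq Y^{-1}X=B'$ a.e., and so
$$
d_\alpha(A)\,m(A)=m(B)=m(B')=s\,m(R).\qedhere
$$
\end{proof}

\section{Examples}
\label{sec:examples}

The first two examples show that the sets and subgroups allowed in Theorem~A are needed. The last two mark the limits of Theorem~B.

\begin{example}
Let $T$ be a linear map of $\mathbb{Q}_p^n$ with eigenvalues $\lambda_1,\dots,\lambda_n$ in an algebraic closure. Its scale is $\prod\max\{1,|\lambda_i|_p\}$, see \cite{Gl}. Theorem~A, applied to $-T$, gives the sharp inequality
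$$
m(A+TA)\geq\prod_{i=1}^n\max\{1,|\lambda_i|_p\}\,m(A)
$$
for compact sets $A$, which is the $p$-adic counterpart of the inequality in \cite{KP}.

For a concrete family of minimizing sets, let $\alpha(x,y)=(p^{-1}x,py)$ on $\mathbb{Q}_p^2$ and let $H=\mathbb{Z}_p\times p\mathbb{Z}_p$, which is tidy. Given any non-empty $S,S'\subseteq\{0,\dots,p-1\}$, put $X=\mathbb{Z}_p\times(S'+p\mathbb{Z}_p)$ and $Y=(p^{-1}S+\mathbb{Z}_p)\times p\mathbb{Z}_p$. The resulting rectangle is $(S+p\mathbb{Z}_p)\times(S'+p\mathbb{Z}_p)$. It is not a coset of a subgroup if $1<|S|<p$.
\end{example}

\begin{example}
If $\alpha$ is the trivial endomorphism, then every $A\in\M$ is minimizing, and is a rectangle over $H=\{e\}$ with $X=A$ and $Y=\{e\}$. Subgroups that are not open must therefore be admitted in Theorem~A, even when $G$ is totally disconnected.
\end{example}

\begin{example}
Let $p\geq5$ be prime, let $G$ be the additive group of $\mathbb{F}_p((t))$, and let $\alpha$ be multiplication by $t$. Then $s(\alpha)=1$ and $\kappa=p$. Put
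$$
A=\left\{\textstyle\sum_{n\geq0}f_nt^n\mid f_0\in\{0,1\},\ f_1\in\{0,\dots,p-3\}\right\}.
$$
The set $A-tA$ has the same description with $f_1\in\{-1,\dots,p-3\}$, and so $d_\alpha(A)=1+1/(p-2)$. A minimizing set $R$ containing $A$ has displacement $1$, and so is a.e.\ invariant under translation by $\alpha(1)-\alpha(0)=t$. Hence $m(R)/m(A)\geq p/(p-2)>d_\alpha(A)$. The margin $(2\kappa)^{-\gamma}$ in Theorem~B thus cannot be replaced by $1/(\kappa-2)$, and $\gamma$ must be at least~$1$.
\end{example}

\begin{example}
Let $G=\mathbb{Z}^2$ and $\alpha(x,y)=(0,x)$, so that $s(\alpha)=1$. The set $A_n=\{0,1\}\times\{1,\dots,n\}$ has displacement $1+1/n$. A minimizing set containing $A_n$ would be finite and invariant under translation by $(0,1)$, which is impossible. Hence no positive margin makes the conclusion of Theorem~B true for this endomorphism.
\end{example}

\end{document}
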